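\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\ketbra}[2]{| #1 \rangle\langle #2 |}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[The Schmidt Number of PPT States]{The Maximal Schmidt Number of PPT States and a van der Waerden Inequality for PPT Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all sufficiently large $n$, no state on $\bb{C}^n\otimes\bb{C}^n$ with positive partial transpose (PPT) has Schmidt number $n$. Equivalently, every $(n-1)$-positive map from $M_n$ to $M_n$ is decomposable. This establishes in large dimension a conjecture of Christandl, M\"uller-Hermes and Wolf that was known only for $n\le4$. The proof rests on a van der Waerden type inequality that holds in every dimension: the squared determinant of a Gaussian combination of the Kraus operators of a PPT map has geometric mean equal to the capacity of the map, up to a factor $e^{O(n)}$. Our dimension threshold is explicit but very large. In the remaining dimensions we prove the required witness inequality up to a factor $\sqrt{(n-1)/(n+1)}$.
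\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to compare two basic ways in which entanglement can be limited. One is a bound on the Schmidt number of a state \cite{TH00}, and the other is positivity of its partial transpose \cite{P96,HHH96}. On the side of operator theory, this amounts to comparing $k$-positive maps with decomposable maps.

Johnston, Kribs, Paulsen and Pereira \cite{JKPP11} identified the states of Schmidt number at most $k$ with the positive elements of the operator system $OMAX^k(M_n)$, and their witnesses with the positive elements of $OMIN^k(M_n)$. As $k$ runs from $1$ to $n$, the first family of cones grows from the separable states to all states. It is natural to ask where the PPT states sit in this chain, and first of all whether they are confined to any cone but the last.

For two qubits, PPT states are separable \cite{HHH96}. Sanpera, Bru{\ss} and Lewenstein \cite{SBL01} conjectured that PPT states of two qutrits have Schmidt number at most $2$, and this was proved by Yang, Leung and Tang \cite{YLT16}. Christandl, M\"uller-Hermes and Wolf \cite{CMW19} stated the general conjecture that a PPT state on $\bb{C}^n\otimes\bb{C}^n$, $n\ge2$, has Schmidt number at most $n-1$. Lee \cite{L26} very recently settled $n=4$. The proofs for $n=3$ and $n=4$ both reduce to the fact that PPT states on $\bb{C}^2\otimes\bb{C}^3$ are separable. In the other direction, the Schmidt number of PPT states can grow linearly with $n$ \cite{HLLM18}, and Johnston and Lovitz \cite{JL26} showed that it can reach $n-\lfloor\sqrt{2n-1}\rfloor$. To our knowledge no upper bound other than $n$ was available for any $n\ge5$.

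We will prove the conjecture for all but finitely many $n$ (Theorem~\ref{thm:main}). In fact the conclusion holds for every state within a multiplicative factor of order $n$ of a PPT state. Our threshold is $n\ge 2e^{4000}$, which we have not tried to optimize, and the conjecture remains open between $n=5$ and this value.

The proof goes through determinants. Let $\Phi(X)=\sum_jC_jXC_j^*$ be a PPT map on $M_n$, and let $G$ be a combination of the $C_j$ with independent standard complex Gaussian coefficients. We will show (Theorem~\ref{thm:det}) that
\begin{align*}
\log\capa(\Phi)-Kn\ \le\ \bb{E}\log|\det G|^2\ \le\ \log\capa(\Phi),
\end{align*}
where $K$ is an absolute constant and $\capa(\Phi)$ is the capacity introduced by Gurvits \cite{G04}. A witness of full Schmidt number would force $\det G$ to be smaller than this allows.

Inequalities of this kind have a long history for Kraus operators of rank one, that is, for separable Choi matrices. If the $C_j$ are multiples of matrix units then $\bb{E}|\det G|^2$ is a permanent, and its lower bound is the van der Waerden inequality \cite{E81,F81}. There are extensions to mixed discriminants \cite{G06} and to pairs of real stable polynomials \cite{AO17,SV17}, and the expected logarithm of such random determinants was studied by Barvinok \cite{B99}. In the rank one setting the determinant is affine in each coefficient. A PPT map need not have any Kraus operator of rank one, so we argue differently. We show that matrices which approximately intertwine the Kraus operators of a PPT map are approximately normal. This gives a lower bound on the Laplacian of a potential that interpolates between capacity and determinant.

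Section~\ref{sec:prelim} collects the facts that we need from quantum information theory. Section~\ref{sec:normal} treats approximate intertwiners, and Section~\ref{sec:potential} introduces the potential. The determinant inequality is proved in Section~\ref{sec:det}. We finish in Section~\ref{sec:SN} with the main theorem and with a slightly weaker inequality that is valid in all dimensions.

\section{Quantum Information Theory Preliminaries}\label{sec:prelim}

We equip $M_n$ with the inner product $\langle B,C\rangle=\Tr(B^*C)$, and write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. To $C\in M_n$ we associate the (unnormalized) vector $\ket{C}=\sum_{ab}C_{ab}\ket{a}\otimes\ket{b}$. The \emph{Schmidt number} $SN(\rho)$ of a positive operator $\rho\in M_n\otimes M_n$ is the least $k$ such that $\rho=\sum_j\ketbra{C_j}{C_j}$ with every $C_j$ of rank at most $k$. A Hermitian operator $W$ is \emph{$k$-block positive} if $\bra{C}W\ket{C}\ge0$ whenever $C$ has rank at most $k$. By duality, $SN(\rho)\le k$ if and only if $\Tr(W\rho)\ge0$ for all such $W$ \cite{TH00,SSZ09}.

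The completely positive map $\Phi(X)=\sum_{j=1}^rC_jXC_j^*$ has Choi matrix $\rho=\sum_j\ketbra{C_j}{C_j}$ and adjoint $\Phi^*(X)=\sum_jC_j^*XC_j$. We call $\rho$ and $\Phi$ \emph{PPT} if the partial transpose $\rho^\Gamma$ is positive. Equivalently, $(\Phi(X_{ji}))_{ij}$ is positive whenever the block matrix $(X_{ij})_{ij}$ is. The property is preserved when $\Phi$ is replaced by $\Phi^*$, and when each $C_j$ is replaced by $gC_jh$ for fixed $g,h\in M_n$.

The \emph{capacity} of $\Phi$ \cite{G04} is
\begin{align*}
\capa(\Phi):=\inf_{X>0}\frac{\det\Phi(X)}{\det X}.
\end{align*}
It is always at least $|\det C_j|^2$. For PPT maps the reduction criterion \cite{HH99}, which says that $\rho\le\Phi(I)\otimes I$, gives much more.

\begin{lemma}\label{lem:cap}
If $C$ is one of the Kraus operators of a PPT map $\Phi$ on $M_n$, then $\capa(\Phi)\ge n^n|\det C|^2$.
\end{lemma}
\begin{proof}
We may assume that $C$ is invertible. For $X>0$, the matrix $V=\Phi(X)^{-1/2}CX^{1/2}$ is a Kraus operator of a unital PPT map. The reduction criterion gives $\ketbra{V}{V}\le I\otimes I$, so $\|V\|_2\le1$. Hence $|\det V|^2\le n^{-n}$, which is the claim.
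\end{proof}

\section{PPT Maps and Almost Normal Matrices}\label{sec:normal}

Given $Y,Z\in M_n$, we consider the operator $\delta$ on $M_n$ and its adjoint,
\begin{align*}
\delta B:=YB-BZ,\qquad \delta^*B=Y^*B-BZ^*.
\end{align*}
If $Y$ and $Z$ are normal then so is $\delta$, and the equations $C=\delta A$ and $\delta C=0$ force $C=0$. This is a classical observation about commutators (see \cite{P54}). In this section we prove a quantitative version in which the PPT condition takes the place of normality.

The first step compares the usual Schwarz inequality \cite{C74} with its transposed form.

\begin{lemma}\label{lem:normal}
Let $\Theta(X)=\sum_jV_jXV_j^*$ be a unital PPT map on $M_n$. Let $Z_1,\dots,Z_r\in M_n$, and put $Y_i=\Theta(Z_i)$ and $e=\sum_{ij}\|Y_iV_j-V_jZ_i\|_2^2$. Then
\begin{enumerate}[(a)]
\item $\big\|\sum_i[Y_i,Y_i^*]\big\|_1\le2e$; and
\item $\sum_{ij}\Tr\big(B_j^*[Y_j,Y_i^*]B_i\big)\le e\,\big\|\sum_iB_iB_i^*\big\|$ for all $B_1,\dots,B_r\in M_n$.
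\end{enumerate}
\end{lemma}
\begin{proof}
Put $Z_0=I$. The block matrices $(\Theta(Z_iZ_j^*))_{i,j\ge0}$ and $(\Theta(Z_jZ_i^*))_{i,j\ge0}$ are both positive. So are their Schur complements $P$ and $Q$ with respect to the corner $\Theta(I)=I$, whose blocks are
\begin{align*}
P_{ij}=\Theta(Z_iZ_j^*)-Y_iY_j^*,\qquad Q_{ij}=\Theta(Z_jZ_i^*)-Y_i^*Y_j .
\end{align*}
Expanding the definition of $e$ shows that $\Tr P=\Tr Q=e$. Since $[Y_j,Y_i^*]=Q_{ij}-P_{ji}$, part (a) follows.

For (b), note that $\sum_{ij}\Tr(B_j^*P_{ji}B_i)\ge0$. The matrix $Q$ is a sum of matrices with blocks $q_iq_j^*$, where $q_i\in\bb{C}^n$, and for each of these the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{ij}\Tr(B_j^*q_iq_j^*B_i)&=\sum_{ij}\langle B_i^*q_j,B_j^*q_i\rangle\\
&\le\sum_{ij}\|B_j^*q_i\|^2\le\Big\|\sum_jB_jB_j^*\Big\|\sum_i\|q_i\|^2 .
\end{align*}
Summing these inequalities proves (b).
\end{proof}

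We will have no bound on the size of $A$, so we work with norms that discount its large singular values. For $A\in M_n$ and $\lambda>0$ define
\begin{align*}
L_\lambda=(I+AA^*/\lambda)^{-1},\quad R_\lambda=(I+A^*A/\lambda)^{-1},\quad T_\lambda(A)=L_\lambda A=AR_\lambda .
\end{align*}
Put $\langle B,C\rangle_{A,\lambda}=\Tr(B^*L_\lambda CR_\lambda)$. The associated norm $\|B\|_{A,\lambda}$ is nondecreasing in $\lambda$ and is at most $\|B\|_2$. Note also that $\|T_\lambda(A)\|\le\sqrt\lambda/2$.

\begin{lemma}\label{lem:resolvent}
Let $A,C,Y,Z\in M_n$, let $\lambda>0$ and $0<\eta\le1/4$, and put $\Lambda=\lambda/\eta$. Then
\begin{align}\label{eq:fuglede}
\|\delta^*A\|_{A,\lambda}^2-\|\delta A\|_{A,\lambda}^2=\lambda\Tr(R_\lambda[Z,Z^*])-\lambda\Tr(L_\lambda[Y,Y^*])
\end{align}
and
\begin{align}\label{eq:chain}
\big|\langle C,\delta T_\lambda(A)\rangle-\langle C,\delta A\rangle_{A,\lambda}\big|\le\Big(\tfrac1{16}\|C\|_{A,\Lambda}^2+2\eta\|C\|_2^2\Big)^{1/2}\|\delta^*A\|_{A,\Lambda}.
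\end{align}
\end{lemma}
\begin{proof}
By rescaling $A$ we may take $\lambda=1$, and we drop this subscript from $L$, $R$ and $T$. Since $ARA^*=I-L$ and $A^*LA=I-R$,
\begin{align*}
\|\delta A\|_{A,1}^2=\Tr(LY(I-L)Y^*)+\Tr((I-R)ZRZ^*)-2\,{\rm Re}\Tr(YTZ^*T^*).
\end{align*}
Replacing $(Y,Z)$ by $(Y^*,Z^*)$ leaves the last term unchanged, and subtracting gives \eqref{eq:fuglede}.

For \eqref{eq:chain} we start from the identity
\begin{align*}
\delta T=L\big((I+AA^*)YA-AZ(I+A^*A)\big)R=L(\delta A)R+T(\delta^*A)^*T .
\end{align*}
It shows that the left side of \eqref{eq:chain} is $|\langle C,T(\delta^*A)^*T\rangle|$. After unitary changes of basis on the left and right, $A$ is diagonal with entries $s_a\ge0$. Put
\begin{align*}
r_a=\frac1{1+\eta s_a^2},\qquad f_a=\frac{s_a^2(1+\eta s_a^2)}{(1+s_a^2)^2},
\end{align*}
so that $T_{aa}^2=f_ar_a\le1/4$. By the Cauchy--Schwarz inequality,
\begin{align*}
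|\langle C,T(\delta^*A)^*T\rangle|\le\Big(\sum_{ab}f_af_b|C_{ab}|^2\Big)^{1/2}\|\delta^*A\|_{A,\Lambda}.
\end{align*}
Now $f_a\le f_ar_a+\eta$. This gives first $f_a\le\frac14+\eta$ and then $f_a\le\frac14r_a+2\eta$. Hence $f_af_b\le\frac1{16}r_ar_b+2\eta$, and \eqref{eq:chain} follows.
\end{proof}

We can now prove the estimate on which the rest of the paper depends. Its hypothesis \eqref{eq:marginals} will appear in the next section as a stationarity condition.

\begin{prop}\label{prop:key}
Let $\ell\ge1$ be an integer and $\eps=2^{-\ell}$. Let $A\in M_n$, and let $\Phi$ be a PPT map with Kraus operators $C_1,\dots,C_r\in M_n$ such that
\begin{align}\begin{split}\label{eq:marginals}
D_L&:=\Phi(I)=\eps I+(1-\eps)(I+AA^*)^{-1},\\
D_R&:=\Phi^*(I)=\eps I+(1-\eps)(I+A^*A)^{-1}.
\end{split}\end{align}
If $\Tr D_L\ge5\eps n$, then for any operators $\delta_iB=Y_iB-BZ_i$ we have
\begin{align*}
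\cE:=\sum_i\|C_i-\delta_iA\|_{A,1}^2+\sum_{ij}\|\delta_iC_j\|_2^2\ \ge\ 2^{-180\ell^2}n .
\end{align*}
\end{prop}
\begin{proof}
Throughout we use that $D_L$ and $D_R$ lie between $\eps I$ and $I$.

We first replace $Y_i$ and $Z_i$ by matrices to which Lemma~\ref{lem:normal} applies. Put
\begin{align*}
Y_i'=\Phi(Z_i)D_L^{-1},\qquad Z_i'=D_R^{-1}\Phi^*(Y_i),\qquad \delta_i'B=Y_i'B-BZ_i'.
\end{align*}
Then $\sum_j(Y_i'C_j-C_jZ_i)C_j^*=0$ and $\sum_jC_j^*(Y_iC_j-C_jZ_i')=0$, so
\begin{align}\begin{split}\label{eq:pythagoras}
\sum_j\|\delta_iC_j\|_2^2&=\sum_j\|Y_i'C_j-C_jZ_i\|_2^2+\|(Y_i-Y_i')D_L^{1/2}\|_2^2\\
&=\sum_j\|Y_iC_j-C_jZ_i'\|_2^2+\|D_R^{1/2}(Z_i-Z_i')\|_2^2 .
\end{split}\end{align}
In particular $\sum_i\|Y_i-Y_i'\|_2^2$ and $\sum_i\|Z_i-Z_i'\|_2^2$ are at most $\cE/\eps$. For any $B$, both $\|BA\|_{A,1}$ and $\|AB\|_{A,1}$ are at most $\|B\|_2$. Moreover $\delta_i'C_j=(Y_i'C_j-C_jZ_i)+C_j(Z_i-Z_i')$. The triangle inequality therefore gives
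\begin{align}\label{eq:primed}
\sum_i\|C_i-\delta_i'A\|_{A,1}^2\le9\cE/\eps,\qquad\sum_{ij}\|\delta_i'C_j\|_2^2\le4\cE .
\end{align}

Next we change coordinates. For $B\in M_n$ write $\widetilde B=D_L^{-1/2}BD_R^{-1/2}$, and put
\begin{align*}
\hat Y_i=D_L^{-1/2}\Phi(Z_i)D_L^{-1/2},\qquad\hat Z_i=D_R^{-1/2}\Phi^*(Y_i)D_R^{-1/2}.
\end{align*}
The operator $\hat\delta_iB=\hat Y_iB-B\hat Z_i$ satisfies $\hat\delta_i\widetilde B=\widetilde{\delta_i'B}$. The matrices $\hat Y_i$ are the images of the $Z_i$ under the unital PPT map with Kraus operators $D_L^{-1/2}C_j$. Likewise the $\hat Z_i^*$ are the images of the $Y_i^*$ under the unital PPT map with Kraus operators $D_R^{-1/2}C_j^*$. By \eqref{eq:pythagoras}, Lemma~\ref{lem:normal} applies to both families with $e\le\cE/\eps$. We also have
\begin{align}\label{eq:tildeMarginals}
\sum_i\widetilde C_i\widetilde C_i^*\le I/\eps,\qquad\sum_i\widetilde C_i^*\widetilde C_i\le I/\eps .
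\end{align}

For the rest of the proof write $\|\cdot\|_{(\lambda)}$ for $\|\cdot\|_{\widetilde A,\lambda}$, and put
\begin{align*}
m(\lambda)=\sum_i\|\widetilde C_i\|_{(\lambda)}^2\qquad(\lambda\ge1).
\end{align*}
Choose bases in which $A$ is diagonal with entries $s_a\ge0$. By \eqref{eq:marginals}, $D_L$ and $D_R$ are diagonal with the same entries $d_a\in[\eps,1]$, and $\widetilde A$ has entries $s_a/d_a$. Thus $\|\widetilde B\|_{(\lambda)}^2=\sum_{ab}\omega_a\omega_b|B_{ab}|^2$, where
\begin{align}\label{eq:weights}
\frac{\eps}{1+s_a^2}\ \le\ \omega_a=\frac{\lambda}{d_a(\lambda+s_a^2/d_a^2)}\ \le\ \frac{\lambda}{\eps(1+s_a^2)} .
\end{align}
Let $J$ be the set of $a$ with $(1+s_a^2)^{-1}\ge\eps$. Then $\omega_a\ge\eps^2$ on $J$, while $d_a\le2\eps$ off $J$. The numbers $d_a$ are the row and column sums of the matrix $(\sum_i|(C_i)_{ab}|^2)_{ab}$, so
\begin{align*}
\sum_i\sum_{a,b\in J}|(C_i)_{ab}|^2\ge\Tr D_L-4\eps n\ge\eps n .
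\end{align*}
Together with \eqref{eq:tildeMarginals}, this shows that
\begin{align}\label{eq:range}
\eps^5n\le m(\lambda)\le n/\eps\qquad(\lambda\ge1).
\end{align}

We will show that if $\cE$ is small then $m$ grows too much for \eqref{eq:range} to hold. This takes three estimates. First, by \eqref{eq:primed} and \eqref{eq:weights},
\begin{align}\label{eq:one}
\Big(\sum_i\|\widetilde C_i-\hat\delta_i\widetilde A\|_{(\lambda)}^2\Big)^{1/2}\le3\lambda\eps^{-3/2}\sqrt\cE .
\end{align}
Second, \eqref{eq:fuglede} and Lemma~\ref{lem:normal}(a) show that $\sum_i\|\hat\delta_i^*\widetilde A\|_{(\lambda)}^2$ exceeds $\sum_i\|\hat\delta_i\widetilde A\|_{(\lambda)}^2$ by at most $4\lambda\cE/\eps$. With \eqref{eq:one} this gives
\begin{align}\label{eq:two}
\Big(\sum_i\|\hat\delta_i^*\widetilde A\|_{(\lambda)}^2\Big)^{1/2}\le\sqrt{m(\lambda)}+5\lambda\eps^{-3/2}\sqrt\cE .
\end{align}
Third, let $V=\sum_i\hat\delta_i^*\widetilde C_i$. Since $[\hat\delta_j,\hat\delta_i^*]B=[\hat Y_j,\hat Y_i^*]B+B[\hat Z_i^*,\hat Z_j]$, we have
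\begin{align*}
\|V\|_2^2=\sum_{ij}\Big(\langle\hat\delta_i\widetilde C_j,\hat\delta_j\widetilde C_i\rangle+\Tr\big(\widetilde C_j^*[\hat Y_j,\hat Y_i^*]\widetilde C_i\big)+\Tr\big(\widetilde C_i[\hat Z_i^*,\hat Z_j]\widetilde C_j^*\big)\Big).
\end{align*}
The first sum is at most $4\cE/\eps^2$, by the Cauchy--Schwarz inequality and \eqref{eq:primed}. Each of the other two is at most $\cE/\eps^2$, by \eqref{eq:tildeMarginals} and Lemma~\ref{lem:normal}(b) with $B_i=\widetilde C_i$ and $B_i=\widetilde C_i^*$ respectively. Hence
\begin{align}\label{eq:three}
\Big|\sum_i\langle\widetilde C_i,\hat\delta_iT_\lambda(\widetilde A)\rangle\Big|\le\|V\|_2\,\|T_\lambda(\widetilde A)\|_2\le2\eps^{-1}\sqrt{\lambda n\cE}.
\end{align}

Now suppose that $\cE<2^{-180\ell^2}n$. Put $\eta=\eps^6/32$, and let $\lambda\ge1$ be such that $\Lambda:=\lambda/\eta\le\eta^{-(6\ell+1)}$. Since $7+6\ell+(6\ell+1)(6\ell+5)\le90\ell^2$, we have
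\begin{align*}
\sqrt\cE\le\frac{\eps^6\sqrt n}{100\Lambda}.
\end{align*}
By \eqref{eq:range}, the right side of \eqref{eq:one} is then at most $0.03\sqrt{m(\lambda)}$, and that of \eqref{eq:three} is at most $0.02\,m(\lambda)$. The right side of \eqref{eq:two}, with $\Lambda$ in place of $\lambda$, is at most $1.05\sqrt{m(\Lambda)}$. Also $2\eta\sum_i\|\widetilde C_i\|_2^2\le\eps^5n/16\le m(\Lambda)/16$. We sum \eqref{eq:chain} over $i$ and use the Cauchy--Schwarz inequality to obtain
\begin{align*}
0.97\,m(\lambda)\le\Big|\sum_i\langle\widetilde C_i,\hat\delta_i\widetilde A\rangle_{\widetilde A,\lambda}\Big|\le0.02\,m(\lambda)+\frac{1.05}{\sqrt8}\,m(\Lambda).
\end{align*}
Thus $m(\lambda/\eta)\ge2m(\lambda)$. Starting from $\lambda=1$ we may apply this $6\ell+1$ times, so $m$ grows by a factor of at least $2\eps^{-6}$. This contradicts \eqref{eq:range}.
\end{proof}

\section{A Potential Between Capacity and Determinant}\label{sec:potential}

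In this section $\Phi$ is a PPT map whose Kraus operators $C_1,\dots,C_r$ span $M_n$. For $0<\eps\le1/2$, $t>0$, $A\in M_n$ and invertible $g,h$, define
\begin{align*}
f(A,t,g,h)&=(1-\eps)\log\det\big(I+(gAh)(gAh)^*\big)\\
&\qquad+t\sum_j\|gC_jh\|_2^2-\log|\det(gh)|^2,\\
F_\eps(A,t)&=\inf_{g,h}f(A,t,g,h).
\end{align*}
Minimizing over changes of basis is the standard device of Kempf and Ness \cite{KN79} and of operator scaling \cite{G04}. That such a minimum is plurisubharmonic is a form of Kiselman's minimum principle \cite{K78}, and we will need a strict version of this. The factor $1-\eps$ serves to keep the marginals in \eqref{eq:marginals} away from zero.

Clearly $F_\eps$ does not decrease when $\eps$ decreases. Applying $\Tr B\ge n+\log\det B$ to $B=tg\Phi(hh^*)g^*$ gives
\begin{align}\label{eq:lower}
F_\eps(A,t)\ge n+n\log t+\log\capa(\Phi),
\end{align}
and the choice $g=t^{-1/2}I$, $h=I$ gives
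\begin{align}\label{eq:upper}
F_\eps(A,t)\le(1-\eps)\log\det(tI+AA^*)+\eps n\log t+\Tr\Phi(I).
\end{align}
For a smooth function $F$ on $M_n$ we write
\begin{align*}
\Delta F(A)=\sum_i\frac{\partial^2}{\partial z\,\partial\bar z}F(A+zC_i)\Big|_{z=0}.
\end{align*}

\begin{prop}\label{prop:heat}
Let $\eps=2^{-\ell}$ and $\kappa=2^{-200\ell^2}$, where $\ell\ge1$ is an integer. Then $F=F_\eps$ is smooth, both $t\Delta F$ and $t\partial_tF$ take values in $[0,n]$, and
\begin{align*}
\Delta F-\kappa\,\partial_tF\ge-5\kappa\eps n/t .
\end{align*}
\end{prop}
\begin{proof}
We will use the following elementary formulas. If $B(z)$ is a holomorphic curve in $M_n$, then
\begin{align}\label{eq:levi}
\partial_z\partial_{\bar z}\log\det(I+BB^*)=\|B'\|_{B,1}^2,\qquad\partial_z\partial_{\bar z}\|B\|_2^2=\|B'\|_2^2,
\end{align}
and $\log|\det B|^2$ is harmonic where $B$ is invertible.

To see that $F$ is smooth, note that $f$ depends on $g,h$ only through $P=g^*g$ and $Q=hh^*$. It is unchanged under $(P,Q)\mapsto(cP,Q/c)$, so we may require $\det P=\det Q$. The Choi matrix of $\Phi$ is at least $\gamma I$ for some $\gamma>0$. Hence
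\begin{align*}
f\ge\sum_{ab}\Big(t\gamma\,p_aq_b-\frac1n\log(p_aq_b)\Big),
\end{align*}
where $p_a,q_b$ are the eigenvalues of $P,Q$. So the sublevel sets are compact and the infimum is attained.

For Hermitian $H,H'$, the function $z\mapsto f(A,t,e^{zH}g,he^{zH'})$ depends only on ${\rm Re}\,z$. By \eqref{eq:levi}, its second derivative along the real axis at $0$ is at least $4t\sum_j\|HgC_jh+gC_jhH'\|_2^2$. As the $C_j$ span $M_n$, this vanishes only when $H=-H'$ is scalar. Under our normalization $\Tr H=\Tr H'$, so it vanishes only when $H=H'=0$. Any two normalized pairs $(P,Q)$ are joined by a curve of this kind. The minimizer is therefore unique and nondegenerate, and it depends smoothly on $(A,t)$ by the implicit function theorem.

Now fix $(A,t)$ and a minimizer $(g,h)$. Replace $A$ by $gAh$, each $C_j$ by $\sqrt t\,gC_jh$, and $t$ by $1$. This changes $F$ by an additive constant, preserves the values of $t\Delta F$ and $t\partial_tF$ at the point in question, and keeps $\Phi$ PPT. So we may assume that $t=1$ and that $(I,I)$ is a minimizer. The vanishing of the first derivatives of $f$ in $g$ and $h$ is then exactly \eqref{eq:marginals}. Consequently
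\begin{align*}
\partial_tF=\sum_j\|C_j\|_2^2=\Tr D_L\in[0,n].
\end{align*}
Since $F\le f(\cdot,1,I,I)$ with equality at $A$, \eqref{eq:levi} also gives $\Delta F\le\Tr D_L\le n$.

For each $i$, take a smooth family of minimizers $(P(z),Q(z))$ for $A+zC_i$ with $P(0)=Q(0)=I$. As these matrices are Hermitian, there are $Y_i,Z_i\in M_n$ with
\begin{align*}
P(z)&=(I-zY_i)^*(I-zY_i)+O(|z|^2),\\
Q(z)&=(I+zZ_i)(I+zZ_i)^*+O(|z|^2).
\end{align*}
A minimizer is a critical point, so
\begin{align*}
F(A+zC_i,1)=f(A+zC_i,1,I-zY_i,I+zZ_i)+O(|z|^4).
\end{align*}
With $\delta_iB=Y_iB-BZ_i$, the formulas \eqref{eq:levi} now give
\begin{align*}
\Delta F=(1-\eps)\sum_i\|C_i-\delta_iA\|_{A,1}^2+\sum_{ij}\|\delta_iC_j\|_2^2\ge\cE/2\ge0 .
\end{align*}
If $\Tr D_L<5\eps n$, the claimed inequality follows from $\Delta F\ge0$. Otherwise Proposition~\ref{prop:key} gives $\Delta F\ge\kappa n\ge\kappa\,\partial_tF$.
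\end{proof}

\section{Gaussian Determinants of PPT Maps}\label{sec:det}

We now let $A$ diffuse in the directions $C_j$ while $t$ and $\eps$ decrease to zero. By \eqref{eq:lower} the potential starts near the logarithm of the capacity, and by \eqref{eq:upper} it ends near that of the determinant. Proposition~\ref{prop:heat} limits how much it can fall on the way.

\begin{thm}\label{thm:det}
Let $\Phi$ be a PPT map on $M_n$ with Kraus operators $C_j$. Let $G=\sum_j\xi_jC_j$, where the $\xi_j$ are independent standard complex Gaussians. Then, with $K=4000$,
\begin{align*}
\log\capa(\Phi)-Kn\le\bb{E}\log|\det G|^2\le\log\capa(\Phi).
\end{align*}
\end{thm}
\begin{proof}
The second inequality follows from concavity, which gives $\bb{E}\log\det(GXG^*)\le\log\det\Phi(X)$ for all $X>0$.

For the first, we may assume that the $C_j$ span $M_n$. Indeed, adding $\theta\Tr(\cdot)I$ to $\Phi$ keeps it PPT and does not decrease its capacity. It replaces $G$ by $G_\theta=G+\sqrt\theta\,G'$, where $G'$ has independent standard Gaussian entries. For $\theta\le1$ we have $\log|\det G_\theta|^2\le2\|G\|_2^2+2\|G'\|_2^2$, so Fatou's lemma gives $\limsup_{\theta\to0}\bb{E}\log|\det G_\theta|^2\le\bb{E}\log|\det G|^2$. By homogeneity we may also assume that $\Tr\Phi(I)=n$.

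For $\ell\ge1$ put
\begin{align*}
\eps_\ell=2^{-\ell},\qquad\kappa_\ell=2^{-200\ell^2},\qquad t_\ell=2^{-\ell}\kappa_\ell .
\end{align*}
Define $s_1=0$ and $s_{\ell+1}=s_\ell+(t_\ell-t_{\ell+1})/\kappa_\ell$, so that $s_\ell\le1$ for all $\ell$. For $s_\ell\le s\le s_{\ell+1}$ let
\begin{align*}
t(s)=t_\ell-\kappa_\ell(s-s_\ell),\qquad u_\ell(s)=\bb{E}\,F_{\eps_\ell}\big(\sqrt s\,G,t(s)\big).
\end{align*}
The density of $\sqrt s\,\xi$ on $\bb{C}^r$ solves the heat equation $\partial_s=\sum_i\partial_{z_i}\partial_{\bar z_i}$. On this interval $F_{\eps_\ell}$ has logarithmic growth in $A$, by \eqref{eq:lower} and \eqref{eq:upper}, and $\Delta F_{\eps_\ell}$ and $\partial_tF_{\eps_\ell}$ are bounded. So $u_\ell$ is continuous, and in the interior we may differentiate under the integral and integrate by parts. Proposition~\ref{prop:heat} gives
\begin{align*}
u_\ell'(s)=\bb{E}\big(\Delta F_{\eps_\ell}-\kappa_\ell\,\partial_tF_{\eps_\ell}\big)\ge-5\kappa_\ell\eps_\ell n/t(s).
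\end{align*}
Since $F_{\eps_{\ell+1}}\ge F_{\eps_\ell}$, it follows that
\begin{align*}
u_{\ell+1}(s_{\ell+1})\ge u_\ell(s_\ell)-5\eps_\ell n\log(t_\ell/t_{\ell+1}).
\end{align*}
We have $t_1=2^{-201}$ and $t_\ell/t_{\ell+1}=2^{400\ell+201}$, and
\begin{align*}
\Big(201+5\sum_{\ell\ge1}2^{-\ell}(400\ell+201)\Big)\log2=5206\log2<K .
\end{align*}
Starting from \eqref{eq:lower}, we conclude that $u_\ell(s_\ell)\ge n+\log\capa(\Phi)-Kn$ for every $\ell$. Since $s_\ell,t_\ell\le1$, the bound \eqref{eq:upper} then yields
\begin{align*}
(1-\eps_\ell)\,\bb{E}\log\det(t_\ell I+GG^*)\ge\log\capa(\Phi)-Kn .
\end{align*}
The result follows by monotone convergence as $\ell\to\infty$.
\end{proof}

Maps that are unital and trace-preserving have capacity $1$ \cite{G04}. Jensen's inequality therefore gives the following analogue of the van der Waerden inequality.

\begin{cor}\label{cor:vdW}
If $\Phi$ is a unital, trace-preserving PPT map on $M_n$, then $\bb{E}|\det G|^2\ge e^{-Kn}$.
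\end{cor}

\begin{exam}{\rm
The order of the loss is correct, because $\Phi(X)=\Tr(X)I/n$ has $\bb{E}|\det G|^2=n!/n^n$. The PPT hypothesis cannot be dropped. The map $\Phi(X)=(\Tr(X)I-X^T)/(n-1)$ is completely positive, unital and trace-preserving, but its Kraus operators are antisymmetric. For odd $n\ge3$ it therefore has $\det G=0$ identically.
}\end{exam}

\section{The Schmidt Number of PPT States}\label{sec:SN}

We now return to the Schmidt number. An $(n-1)$-block positive operator on $\bb{C}^n\otimes\bb{C}^n$ is known to have at most one negative eigenvalue (see \cite{JK10}). We use this fact to turn a witness into information about the zeros of a determinant.

\begin{lemma}\label{lem:witness}
Let $\rho\in M_n\otimes M_n$ be positive and let $W$ be $(n-1)$-block positive. Let $\{v_j\}_{j\ge0}$ be an orthonormal eigenbasis of $\rho^{1/2}W\rho^{1/2}$ with eigenvalues $w_j$, and suppose that $w_0=-1$. Define $C_j$ by $\ket{C_j}=\rho^{1/2}v_j$. Then $\rho=\sum_j\ketbra{C_j}{C_j}$, the matrix $C_0$ is invertible, and $w_j\ge0$ for $j\ge1$. Moreover, every eigenvalue $\mu$ of $C_0^{-1}\sum_{j\ge1}z_jC_j$ satisfies
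\begin{align}\label{eq:radius}
|\mu|^2\le\sum_{j\ge1}w_j|z_j|^2 .
\end{align}
\end{lemma}
\begin{proof}
The formula for $\rho$ is immediate. For $C=\sum_{j\ge0}z_jC_j$ we have $\bra{C}W\ket{C}=\sum_jw_j|z_j|^2$, and this is nonnegative when $C$ is singular. Hence $C_0$ is invertible, and taking $z_0=-\mu$ gives \eqref{eq:radius}. This in turn forces $w_j\ge0$ for $j\ge1$.
\end{proof}

In this notation $\Tr(W\rho)=\sum_{j\ge1}w_j-1$. The conjecture therefore says exactly that $\sum_{j\ge1}w_j\ge1$ whenever $\rho$ is PPT. Before using Theorem~\ref{thm:det}, we record an elementary bound that comes close to this in every dimension.

\begin{prop}\label{prop:allDim}
If the operator $\rho$ in Lemma~\ref{lem:witness} is PPT, then
\begin{align*}
\sum_{j\ge1}w_j\ge\Big(\sum_{j\ge1}w_j^2\Big)^{1/2}\ge\sqrt{\frac{n-1}{n+1}} .
\end{align*}
\end{prop}
\begin{proof}
Multiplying every $C_j$ on the left by $C_0^{-1}$ preserves \eqref{eq:radius} and the PPT property, so we may assume that $C_0=I$. Let $B$ be the symmetric matrix $(\Tr(C_iC_j))_{i,j\ge1}$. By \eqref{eq:radius}, $|z^TBz|\le n\sum_{j\ge1}w_j|z_j|^2$. Takagi's factorization then shows that $B_{ij}=n\sqrt{w_iw_j}\,U_{ij}$ for a contraction $U$. Using $2w_iw_j\le w_i^2+w_j^2$, we obtain
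\begin{align*}
\|B\|_2^2\le n^2\sum_{j\ge1}w_j^2 .
\end{align*}

Now let $M=\sum_{j\ge0}C_j\otimes C_j^*$. Comparing entries shows that $M=\rho^\Gamma S$, where $S$ is the swap operator. Thus $M$ has the same eigenvalues as $(\rho^\Gamma)^{1/2}S(\rho^\Gamma)^{1/2}$. These are real, and at most $n(n+1)/2$ of them are positive. With $\tau=\sum_{j\ge1}|\Tr C_j|^2$ we have $\Tr M=n^2+\tau>0$. The Cauchy--Schwarz inequality therefore gives
\begin{align*}
n^2+2\tau+\|B\|_2^2=\Tr(M^2)\ge\frac{2(n^2+\tau)^2}{n(n+1)}\ge\frac{2n}{n+1}(n^2+2\tau).
\end{align*}
Hence $\|B\|_2^2\ge n^2(n-1)/(n+1)$, and the result follows.
\end{proof}

The determinant inequality shows that $\sum_{j\ge1}w_j$ in fact grows at least linearly with $n$. This gives our main result, in which $K$ is the constant of Theorem~\ref{thm:det}.

\begin{thm}\label{thm:main}
Let $n\ge2e^K$ and let $\rho\in M_n\otimes M_n$ be a PPT state. Then $SN(\rho)\le n-1$. More generally, $SN(\sigma)\le n-1$ whenever
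\begin{align*}
\rho\le\sigma\le(e^{-K}n-1)\rho .
\end{align*}
\end{thm}
\begin{proof}
Write $\sigma=\rho^{1/2}N\rho^{1/2}$ with $I\le N\le(e^{-K}n-1)I$. We must show that $\Tr(W\sigma)\ge0$ for every $(n-1)$-block positive $W$. This is clear if $\rho^{1/2}W\rho^{1/2}$ is positive. Otherwise we rescale $W$ so that Lemma~\ref{lem:witness} applies. Let $\Phi$ be the PPT map with the Kraus operators $C_j$ of that lemma, and let $G=\sum_{j\ge0}\xi_jC_j$.

If $\mu_1,\dots,\mu_n$ are the eigenvalues of $C_0^{-1}\sum_{j\ge1}\xi_jC_j$, then
\begin{align*}
\det G=\det C_0\prod_{a=1}^n(\xi_0+\mu_a).
\end{align*}
The average of $\log|\xi_0+\mu_a|^2$ over the phase of $\xi_0$ is $\log\max\{|\xi_0|^2,|\mu_a|^2\}$. By \eqref{eq:radius} and concavity of the logarithm,
\begin{align*}
\bb{E}\log|\det G|^2&\le\log|\det C_0|^2+n\,\bb{E}\log\Big(|\xi_0|^2+\sum_{j\ge1}w_j|\xi_j|^2\Big)\\
&\le\log|\det C_0|^2+n\log\Big(1+\sum_{j\ge1}w_j\Big).
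\end{align*}
On the other hand, Theorem~\ref{thm:det} and Lemma~\ref{lem:cap} give
\begin{align*}
\bb{E}\log|\det G|^2\ge\log|\det C_0|^2+n\log n-Kn .
\end{align*}
Since $C_0$ is invertible, it follows that $\sum_{j\ge1}w_j\ge e^{-K}n-1$. Therefore
\begin{align*}
\Tr(W\sigma)=\sum_{j\ge0}w_j\langle v_j,Nv_j\rangle\ge\sum_{j\ge1}w_j-(e^{-K}n-1)\ge0,
\end{align*}
which completes the proof.
\end{proof}

The theorem has the following consequences for positive maps, for operator systems, and for the largest Schmidt number of a PPT state.

\begin{cor}\label{cor:main}
Let $n\ge2e^K$. Then
\begin{enumerate}[(a)]
\item every $(n-1)$-positive map from $M_n$ to $M_n$ is decomposable, that is, a sum of a completely positive map and a completely copositive map;
\item every PPT map on $M_n$ is completely positive as a map from $M_n$ to $OMAX^{n-1}(M_n)$; and
\item the largest Schmidt number of a PPT state on $\bb{C}^n\otimes\bb{C}^n$ lies between $n-\lfloor\sqrt{2n-1}\rfloor$ and $n-1$.
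\end{enumerate}
\end{cor}
\begin{proof}
The Choi matrix of an $(n-1)$-positive map is $(n-1)$-block positive. By Theorem~\ref{thm:main} it has nonnegative inner product with every PPT state, and this property characterizes decomposable maps \cite{S82,SSZ09}. This proves (a).

For (b), Theorem~\ref{thm:main} shows that a PPT map $\Phi$ has a representation in which all Kraus operators are singular. So $id_m\otimes\Phi$ sends positive operators to operators of Schmidt number at most $n-1$, and these form the cones of $OMAX^{n-1}(M_n)$ by \cite[Section 4]{JKPP11}. Part (c) combines Theorem~\ref{thm:main} with the lower bound of \cite{JL26}.
\end{proof}

\begin{remark}{\rm
Two gaps remain. For $5\le n<2e^K$ we have not proved the conjecture, although Proposition~\ref{prop:allDim} shows that a counterexample would have to satisfy
\begin{align*}
\frac{n-1}{n+1}<\max_{j\ge1}w_j\le\sum_{j\ge1}w_j<1 .
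\end{align*}
Also, our argument uses the fact that the singular square matrices form a hypersurface. It does not decide whether PPT states can have Schmidt number $n-1$ for large $n$, and it does not apply to unequal local dimensions.
}\end{remark}

\end{document}
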